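\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kj}{\mathcal{J}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\parindent0cm
\parskip0.6ex

\title[Many Centres]{Integrability of Plane Vector Fields with Many Centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Dulac a quadratic vector field in the complex plane
  has a Liouvillian first integral as soon as it has one centre. In
  higher degree one centre is not enough, and one may ask how many are
  needed. We prove that a polynomial vector field, or a foliation of
  the projective plane, of degree $d$ with more than
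  \[
    \tfrac34\cdot d^2
  \]
  centres has a Darboux integrating factor. In every degree $d\geq3$ we
  construct a vector field with at least $\frac14(3d^2-6d-5)$ centres
  and no Liouvillian first integral, so the constant $\frac34$ is
  optimal. No invariant curve has to be known beforehand, and at each
  centre we only use that the trace and the first focal value vanish.
  The criterion holds in the same form on every smooth projective
  surface without curves of negative self-intersection.
\end{abstract}

\maketitle

\section{Introduction}

A singular point of a polynomial vector field $P\partial_x+Q\partial_y$
on $\C^2$ is called a \emph{centre} if near this point the orbits are
the level curves of a holomorphic Morse function. Dulac classified the
quadratic vector fields with a centre (cf.~\cite{Dul08}), and all of
them turn out to have a Liouvillian first integral. In degree two a
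condition at a single point thus forces global integrability.

In degree three this breaks down. If an arbitrary vector field is
pulled back along a map with a fold, centres appear on the fold curve,
see \cite{Zol94} for the cubic case. The question which replaces
Dulac's theorem is therefore a quantitative one: \emph{how many centres
can a vector field of degree $d$ have without being integrable?}

There are at most $d^2$ isolated singular points. The divergence has
degree at most $d-1$ and vanishes at each centre, so a vector field
with more than
\begin{equation}\label{eq:trivial}
  d^2-d
\end{equation}
centres is Hamiltonian by B\'ezout's Theorem. For foliations of degree
$d$ of $\PP^2$, which need not have an invariant line, Alc\'antara,
Cerveau and Lins Neto show in \cite{ACL24} Proposition~5 that at most
$d^2$ of the $d^2+d+1$ singular points are non-degenerate of trace
zero. Chavarriga, Llibre and Sotomayor use singular points in
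\cite{CLS97} to lower the number of invariant curves which Darboux's
method requires, and von Bothmer obtains in \cite{Bot25} integrating
factors from the singularities of invariant curves at infinity. In
these criteria the invariant curves are part of the hypothesis. In the
converse direction, the curves of an integrating factor have to pass
through the singular points of non-zero trace, and a scheme-theoretic
version of this fact is studied in \cite{Res26}. We are not aware of a
criterion in the literature which uses the number of centres only and
improves the leading term of \eqref{eq:trivial}.

We show that more than $\frac34d^2$ centres always give a Darboux
integrating factor, and that no smaller constant has this property.
This answers the question up to a term which is linear in $d$. We do
not determine this term. We count complex centres, and our results do
not decide the different problem of the maximal number of real centres
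of a real vector field (cf.~\cite{Gas21}).

The proof rests on two vector bundles of rank two. The first one
parametrises connections on the normal bundle which are compatible with
the foliation. If there are many centres it is Bogomolov unstable, and
this singles out a meromorphic connection with a small polar divisor.
The curvature of this connection vanishes at the centres. If it is not
identically zero it defines a second unstable bundle, contained in the
cotangent bundle, and a comparison of the two yields a big line bundle
in the cotangent bundle, which is impossible. A rank two bundle was
attached to the Kupka set of a foliation in higher dimension by
Calvo-Andrade and Soares in \cite{CS94}, and the constant $\frac34$ is
familiar from the work of du Plessis and Wall on the Tjurina number of
plane curves (cf.~\cite{PW99}).

The remainder of this section fixes the terminology and recalls the two
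theorems of Bogomolov which we need. The results are formulated in
Section~\ref{sec:results}, and they are proved in
Section~\ref{sec:proofs}.

\subsection{General Assumptions and Notations}

We work over $\C$, and $\Sigma$ is a smooth projective surface with
canonical divisor $K_\Sigma$. Effective divisors and zero-dimensional
schemes are allowed to be empty. The ideal sheaf of a subscheme
$X\subset\Sigma$ is written $\kj_X$, and $\deg(X)$ is the length of $X$
if $X$ is zero-dimensional.

We call a divisor $D$ \emph{positive} if $D^2>0$ and $D.H>0$ for an
ample divisor $H$. By the Hodge Index Theorem this does not depend on
$H$, two positive divisors have positive intersection number, and a
divisor $D$ with $D^2>0$ and $D.L>0$ for some positive $L$ is positive.
By Riemann--Roch a positive divisor is big.

The following two results are due to Bogomolov \cite{Bog79}, see also
\cite{Laz97} Theorem~4.2 and \cite{BHPV04} Section~VII.4.
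\begin{enumerate}
\item[(B1)] If $G$ is a vector bundle of rank two on $\Sigma$ with
  $c_1(G)^2>4c_2(G)$, there is an exact sequence
  \[
    0\rightarrow\ko_\Sigma(D)\rightarrow G\rightarrow
    \kj_W(D')\rightarrow0
  \]
  such that $W$ is zero-dimensional and $D-D'$ is positive.
\item[(B2)] If there is a non-zero map
  $\ko_\Sigma(D)\rightarrow\Omega^1_\Sigma$, then $D$ is not big.
\end{enumerate}

\subsection{Foliations}

A \emph{foliation} $\kf$ on $\Sigma$ is given by a divisor $N$, its
\emph{normal divisor}, and a section
$\omega\in H^0\big(\Sigma,\Omega^1_\Sigma(N)\big)$ with finitely many
zeros (cf.~\cite{Bru15}). On a suitable open covering $\omega$ is a
collection of holomorphic one-forms with $\omega_i=g_{ij}\omega_j$,
where the $g_{ij}$ are the transition functions of $\ko_\Sigma(N)$. The
zero scheme $S$ of $\omega$ is the \emph{singular scheme} of $\kf$, and
its length at a point is the \emph{Milnor number} of that point. A
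singular point of Milnor number one is \emph{non-degenerate}. The
Koszul complex of $\omega$ is an exact sequence
\begin{equation}\label{eq:koszul}
  0\rightarrow\ko_\Sigma(-N)\xrightarrow{\;\omega\;}\Omega^1_\Sigma
  \xrightarrow{\;\wedge\omega\;}\kj_S(K_\Sigma+N)\rightarrow0,
\end{equation}
and hence
\begin{equation}\label{eq:degS}
  \deg(S)=c_2(\Sigma)+K_\Sigma.N+N^2.
\end{equation}

A foliation of $\PP^2$ has \emph{degree} $d$ if $N$ has degree $d+2$,
and then $\deg(S)=d^2+d+1$. By a \emph{vector field of degree} $d$ we
mean $P\partial_x+Q\partial_y$ with coprime polynomials $P,Q\in\C[x,y]$
and $d=\max\{\deg P,\deg Q\}$. The form $P\,dy-Q\,dx$ defines a
foliation of $\PP^2$. Its degree is $d-1$ if the homogeneous part of
degree $d$ of the vector field is a multiple of
$x\partial_x+y\partial_y$, and it is $d$ otherwise.

\subsection{Centres and Quasi-Centres}

Let $z$ be a singular point of $\kf$, and write $\omega$ also for a
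one-form representing $\kf$ near $z$. The point $z$ is a \emph{centre}
if $\omega=u\cdot dh$ for a unit $u$ and a holomorphic germ $h$ with a
non-degenerate critical point at $z$. We call $z$ a \emph{quasi-centre}
if there are germs of holomorphic one-forms $\eta_0$ and $\xi$ at $z$
with
\begin{equation}\label{eq:GV}
  d\omega=\eta_0\wedge\omega
  \qquad\text{and}\qquad
  d\eta_0=\xi\wedge\omega.
\end{equation}
These are the first two steps of a Godbillon--Vey sequence. If $\omega$
is multiplied by a unit $u$, we may replace $\eta_0$ by $\eta_0+du/u$
and $\xi$ by $\xi/u$, so the notion depends only on $\kf$. In
particular every singular point at which $\omega$ is a unit times a
closed form is a quasi-centre, whether it is degenerate or not.

Being a centre amounts to infinitely many conditions, while for a
non-degenerate quasi-centre two are enough. Let $v$ be a vector field
defining $\kf$ near a non-degenerate singular point $z$, and let $\m$
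be the maximal ideal at $z$. One says that \emph{the trace and the
first focal value vanish} at $z$ if $v(h)\in\m^5$ for some germ $h$
with a non-degenerate critical point at $z$. This depends only on the
$3$-jet of $v$.

\begin{lemma}\label{lem:focal}
  A non-degenerate singular point at which the trace and the first
  focal value vanish is a quasi-centre.
\end{lemma}
\begin{proof}
  By the Morse Lemma we may assume $h=xy$. For $\omega=a\,dx+b\,dy$ the
  hypothesis says $ax-by\in\m^5$, so that $ax-by=a'x-b'y$ with
  $a',b'\in\m^4$. Then $a-a'=uy$ and $b-b'=ux$ for some $u$, which is a
  unit since $\langle a,b\rangle=\m$. After dividing by $u$ the form
  $\omega-d(xy)$ has coefficients in $\m^4$. The coefficient of
  $d\omega$ now lies in $\m^3=\m^2\cdot\langle a,b\rangle$, and thus
  $d\omega=\eta_0\wedge\omega$, where $\eta_0$ has coefficients in
  $\m^2$. The coefficient of $d\eta_0$ lies in $\m=\langle a,b\rangle$,
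  which gives $\xi$.
\end{proof}

We split the singular scheme into two disjoint parts $S=C\cup Y$, where
$C$ is supported at the quasi-centres and $Y$ at the other singular
points, and we set
\[
  c(\kf)=\deg(C)\qquad\text{and}\qquad y(\kf)=\deg(Y).
\]
The number of centres of $\kf$ is at most $c(\kf)$.

\subsection{Integrability}\label{subsec:integrable}

A \emph{transversely affine structure} for $\kf$ is a collection of
meromorphic one-forms $\eta_i$ such that
\begin{equation}\label{eq:connection}
  \eta_i=\eta_j+\frac{dg_{ij}}{g_{ij}},\qquad
  d\omega_i=\eta_i\wedge\omega_i,
\end{equation}
and $d\eta_i=0$ (cf.~\cite{Sca97}). The polar divisors of the $\eta_i$
glue to an effective divisor $\Delta$. If such a structure exists,
$\kf$ is called \emph{transversely affine}.

Outside of $\Delta$ we have locally $\eta_i=d\varphi$, and
$e^{-\varphi}\omega_i$ is closed. Thus every singular point outside of
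$\Delta$ has a holomorphic first integral and is a quasi-centre, and it
is a centre if it is non-degenerate.

Each component of $\Delta$ is invariant under $\kf$. Indeed, near a
general point of a component $\{f=0\}$ write $\eta_i=\theta/f^k$ with
$k\geq1$ and $\theta$ holomorphic and nowhere zero. Then
$k\cdot df\wedge\theta=f\,d\theta$ and
$\theta\wedge\omega_i=f^kd\omega_i$ vanish along $\{f=0\}$, and
therefore so does $df\wedge\omega_i$.

For a vector field on $\C^2$ a transversely affine structure is the
same as a closed rational one-form $\eta$ with
$d\omega=\eta\wedge\omega$, where $\omega=P\,dy-Q\,dx$. If $\eta$ has
poles of order $k_i$ along the irreducible curves
$\{f_i=0\}\subset\C^2$, then
\begin{equation}\label{eq:darboux}
  \exp\Big(-\int\eta\Big)=
  f_1^{\lambda_1}\cdots f_r^{\lambda_r}\cdot
  \exp\left(\frac{g}{f_1^{k_1-1}\cdots f_r^{k_r-1}}\right),
  \quad\lambda_i\in\C,\;g\in\C[x,y],
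\end{equation}
is an integrating factor of $\omega$, a so-called \emph{Darboux
integrating factor}. By the theorem of Singer such a form $\eta$ exists
if and only if the vector field has a Liouvillian first integral
(cf.~\cite{Sin92,Chr99}).

\section{The Main Results}\label{sec:results}

We first state the general criterion, then we specialise it to the
plane, and finally we describe the examples which show that it is
asymptotically optimal there.

\subsection{Surfaces without Negative Curves}

\begin{theorem}\label{thm:main}
  Let $\Sigma$ be a smooth projective surface which contains no
  irreducible curve of negative self-intersection, and let $\kf$ be a
  foliation on $\Sigma$ with normal divisor $N$. Suppose that
  \begin{equation}\label{eq:main}
    4\cdot y(\kf)<N^2.
  \end{equation}
  Then $\kf$ has a transversely affine structure whose polar divisor
  $\Delta$ is such that $N-2\Delta$ is positive and
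  \[
    \Delta.(N-\Delta)\leq y(\kf).
  \]
\end{theorem}

Nothing is assumed about the singular points which are not
quasi-centres. The hypothesis on $\Sigma$ holds for all surfaces of
Picard number one, for $\PP^1\times\PP^1$ and for abelian surfaces. By
\eqref{eq:degS} Condition~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:main2}
  c(\kf)>\tfrac34\cdot N^2+K_\Sigma.N+c_2(\Sigma).
\end{equation}
On an abelian surface it thus reads $c(\kf)>\frac34N^2$, and on
$\PP^1\times\PP^1$ with $N$ of bidegree $(a,b)$ it reads
$c(\kf)>\frac32ab-2a-2b+4$.

\subsection{The Projective and the Affine Plane}

\begin{corollary}\label{cor:p2}
  Let $\kf$ be a foliation of degree $d$ of $\PP^2$. Suppose that
  \[
    c(\kf)>\tfrac34\cdot d^2.
  \]
  Then $\kf$ has a transversely affine structure whose polar divisor
  has degree $a$ with $1\leq a\leq\frac{d+1}{2}$ and
  \begin{equation}\label{eq:p2}
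    a\cdot(d+2-a)\leq d^2+d+1-c(\kf).
  \end{equation}
  If all singular points of $\kf$ are non-degenerate, then in addition
  $d^2+d+1-c(\kf)\leq a\cdot(d+1)$.
\end{corollary}

In particular such a foliation has an invariant algebraic curve of
degree at most $\frac{d+1}{2}$. Inequality~\eqref{eq:p2} is sharp for
every $a$. If $F$ and $G$ define smooth curves of degrees $a$ and
$d+2-a$ which meet transversally, then the foliation with first
integral $F^{d+2-a}/G^a$ has degree $d$, and $Y$ consists precisely of
the $a\cdot(d+2-a)$ intersection points.

\begin{corollary}\label{cor:affine}
  Suppose that a vector field of degree $d$ on $\C^2$ has more than
  $\frac34d^2$ non-degenerate singular points at which the trace and
  the first focal value vanish. Then it has a Darboux integrating
  factor \eqref{eq:darboux} with
  \[
    \sum_{i=1}^r k_i\cdot\deg(f_i)\leq\frac{d+1}{2},
  \]
  and every non-degenerate singular point outside of the invariant
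  curve $\{f_1\cdots f_r=0\}$ is a centre.
\end{corollary}

This improves \eqref{eq:trivial} from $d=5$ on. Note that the
hypothesis can be checked from the $3$-jets at the singular points,
whereas the conclusion contains the vanishing of all focal values at
the points outside of the invariant curve.

\subsection{Optimality}

\begin{theorem}\label{thm:examples}
  For every $d\geq3$ there is a vector field of degree $d$ on $\C^2$
  which has no Liouvillian first integral, which defines a foliation of
  degree $d$ of $\PP^2$, and whose number of centres in $\C^2$ is
  \[
    \begin{cases}
      \frac14\cdot(3d^2-6d), & \text{if $d$ is even,}\\[1mm]
      \frac14\cdot(3d^2-6d-5), & \text{if $d$ is odd.}
    \end{cases}
  \]
\end{theorem}

Together with the two corollaries above this gives the asymptotic
answer to the question from the introduction.

\begin{corollary}
  Let $c_d$ be the maximal number of centres of a vector field of
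  degree $d\geq3$ on $\C^2$, respectively of a foliation of degree $d$
  of $\PP^2$, without a Liouvillian first integral. Then in both cases
  \[
    \frac{3d^2-6d-5}{4}\leq c_d\leq\frac{3d^2}{4},
  \]
  and $c_d/d^2$ tends to $\frac34$. \hfill$\Box$
\end{corollary}

\section{The Proofs}\label{sec:proofs}

We will apply (B1) twice, both times through the following lemma. It is
the basic step of Reider's method \cite{Rei88}. For the form in which
it produces a curve through a zero-dimensional scheme compare
\cite{Laz97} and \cite{Kei05} Lemma~3.1.

\begin{lemma}\label{lem:reider}
  Let $X\subset\Sigma$ be a zero-dimensional scheme, and let
  \[
    0\rightarrow\ko_\Sigma(-A)\rightarrow G\rightarrow
    \kj_X(B)\rightarrow0
  \]
  be an exact sequence with $G$ locally free. Suppose that $M=A+B$ is
  positive and $M^2>4\deg(X)$. Then there are an effective divisor
  $\Gamma\supseteq X$, a zero-dimensional scheme $W$ and an exact
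  sequence
  \[
    0\rightarrow\ko_\Sigma(B-\Gamma)\rightarrow G\rightarrow
    \kj_W(\Gamma-A)\rightarrow0
  \]
  such that
  \begin{enumerate}
  \item[(a)] the induced map $\ko_\Sigma(B-\Gamma)\rightarrow\kj_X(B)$
    is the multiplication by an equation of $\Gamma$,
  \item[(b)] $M-2\Gamma$ is positive, and
  \item[(c)] $\Gamma.(M-\Gamma)\leq\deg(X)$, that is
    $(M-2\Gamma)^2\geq M^2-4\deg(X)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $c_1(G)=B-A$ and $c_2(G)=\deg(X)-A.B$, so that
  $c_1(G)^2-4c_2(G)=M^2-4\deg(X)>0$. Let $D$, $D'$ and $W$ be as in
  (B1), and let $H$ be ample. If the composition
  $\ko_\Sigma(D)\rightarrow\kj_X(B)$ were zero, $\ko_\Sigma(D)$ would
  embed in $\ko_\Sigma(-A)$, and we would get
  \[
    0<(D-D').H=(2D+A-B).H\leq-M.H<0.
  \]
  The composition therefore vanishes on an effective divisor
  $\Gamma\supseteq X$, and $D$ and $D'$ are linearly equivalent to
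  $B-\Gamma$ and $\Gamma-A$. This gives (a) and (b). Finally,
  \[
    \deg(X)-A.B=c_2(G)=(B-\Gamma).(\Gamma-A)+\deg(W)
  \]
  says that $\deg(X)=\Gamma.(M-\Gamma)+\deg(W)$, and (c) follows.
\end{proof}

The next lemma provides the connection, and it is the only place where
the definition of a quasi-centre enters. Part (d) says that no curve
contains too large a part of $Y$.

\begin{lemma}\label{lem:connection}
  Under the hypotheses of Theorem~\ref{thm:main} the divisor $N$ is
  positive, and there are meromorphic one-forms $\eta_i$ satisfying
  \eqref{eq:connection} whose polar divisor $\Delta$ has the following
  properties.
  \begin{enumerate}
  \item[(a)] $L=N-2\Delta$ is positive.
  \item[(b)] $\Delta.(N-\Delta)\leq\deg(Y)$.
  \item[(c)] The forms $d\eta_i$ glue to a section
    $\kappa\in H^0\big(\Sigma,\kj_C(K_\Sigma+2\Delta)\big)$.
  \item[(d)] Every effective divisor $\Gamma$ satisfies
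    $\deg(Y\cap\Gamma)<\Gamma.(N-\Delta)+\frac14L^2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:main} we have $N^2>0$, so that $N$ or $-N$ is positive.
  By \eqref{eq:koszul} and (B2) it is $N$. The assumption on $\Sigma$
  implies that effective divisors are nef, and hence so are positive
  ones.

  Consider the sheaf whose sections are the pairs
  $\big(f,(\theta_i)\big)$ of a holomorphic function and a collection
  of holomorphic one-forms with
  \[
    \theta_i=\theta_j+f\cdot\frac{dg_{ij}}{g_{ij}}.
  \]
  It is locally free of rank three. Since $\omega_i=g_{ij}\omega_j$,
  such a pair satisfies
  \[
    f\,d\omega_i-\theta_i\wedge\omega_i=
    g_{ij}\cdot(f\,d\omega_j-\theta_j\wedge\omega_j).
  \]
  These expressions thus define an $\ko_\Sigma$-linear map to
  $\ko_\Sigma(K_\Sigma+N)$, which is surjective outside of $S$. Let $E$
  be its kernel. It is reflexive of rank two, hence locally free, and
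  outside of $S$ it is a subbundle.

  By \eqref{eq:koszul} the projection $E\rightarrow\ko_\Sigma$ to $f$
  has kernel $\ko_\Sigma(-N)$. Its image is the ideal sheaf $\kj_Z$ of
  those $f$ for which $f\,d\omega_i$ has its coefficient in $\kj_S$.
  This ideal sheaf contains $\kj_S$, and it is trivial at the
  quasi-centres by the first equation in \eqref{eq:GV}. We thus have
  \begin{equation}\label{eq:E}
    0\rightarrow\ko_\Sigma(-N)\rightarrow E\rightarrow\kj_Z
    \rightarrow0
    \qquad\text{with}\qquad Z\subseteq Y.
  \end{equation}
  In view of \eqref{eq:main} Lemma~\ref{lem:reider} applies with $A=N$
  and $B=0$. It gives an effective divisor $\Delta$ satisfying (a) and
  (b), and an exact sequence
  \begin{equation}\label{eq:E2}
    0\rightarrow\ko_\Sigma(-\Delta)\rightarrow E\rightarrow
    \kj_W(\Delta-N)\rightarrow0.
  \end{equation}
  A local generator of $\ko_\Sigma(-\Delta)$ is mapped to a pair
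  $\big(f,(\theta_i)\big)$, where $f$ is a local equation of $\Delta$.
  The forms $\eta_i=\theta_i/f$ do not depend on the generator, and
  they satisfy \eqref{eq:connection}. Since $f$ and $\theta_i$ have no
  common zero outside of $S\cup W$, their polar divisor is $\Delta$.

  Let us prove (c). By \eqref{eq:connection} we have $d\eta_i=d\eta_j$,
  and the form $f^2d\eta_i=f\,d\theta_i-df\wedge\theta_i$ is
  holomorphic. Thus $\kappa$ is a section of
  $\ko_\Sigma(K_\Sigma+2\Delta)$. At a quasi-centre we drop the index
  $i$ and choose $\eta_0$ and $\xi$ as in \eqref{eq:GV}. Then
  $(\theta-f\eta_0)\wedge\omega=0$, so that by \eqref{eq:koszul} we
  have $\theta=f\eta_0+h\omega$ for a holomorphic germ $h$. Hence
  \[
    f^2d\eta=f^2\,d\Big(\eta_0+\frac{h}{f}\cdot\omega\Big)
    =\big(f^2\xi+f\,dh-h\,df+fh\,\eta_0\big)\wedge\omega,
  \]
  and the coefficient of this form lies in $\kj_S$, as claimed.

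  It remains to prove (d). Let $Y'$ be the residual scheme defined by
  $\kj_Y:\kj_\Gamma$. Then $\deg(Y')=\deg(Y)-\deg(Y\cap\Gamma)$ and
  $\kj_{Y'}(-\Gamma)\subseteq\kj_Y\subseteq\kj_Z$. The preimage
  $E'\subseteq E$ of $\kj_{Y'}(-\Gamma)$ under \eqref{eq:E} is an
  extension of $\kj_{Y'}(-\Gamma)$ by $\ko_\Sigma(-N)$, so that
  \[
    c_1(E')=-N-\Gamma
    \qquad\text{and}\qquad
    c_2(E')=N.\Gamma+\deg(Y').
  \]
  On the other hand $E'$ has rank two, and thus \eqref{eq:E2} induces
  an exact sequence
  \[
    0\rightarrow\kj_{W_1}(-\Delta-\Gamma_1)\rightarrow E'\rightarrow
    \kj_{W_2}(\Delta-N-\Gamma_2)\rightarrow0
  \]
  with effective divisors $\Gamma_1,\Gamma_2$ and zero-dimensional
  schemes $W_1,W_2$. The first Chern classes show that
  $\Gamma_1+\Gamma_2$ is linearly equivalent to $\Gamma$, and the
  second Chern classes then give
  \begin{align*}
    \deg(Y')&\geq(\Delta+\Gamma_1).(N-\Delta+\Gamma_2)-N.\Gamma\\
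    &=\Delta.(N-\Delta)-\Gamma.(N-\Delta)+\Gamma_1.(L+\Gamma_2).
  \end{align*}
  The last term is non-negative, since $\Gamma_1$, $\Gamma_2$ and $L$
  are nef. Using \eqref{eq:main} we obtain
  \[
    \deg(Y\cap\Gamma)-\Gamma.(N-\Delta)
    \leq\deg(Y)-\Delta.(N-\Delta)
    <\tfrac14N^2-\Delta.(N-\Delta),
  \]
  and the right hand side equals $\frac14L^2$.
\end{proof}

We are now in a position to prove the results of
Section~\ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\eta_i$, $\Delta$, $L$ and $\kappa$ be as in
  Lemma~\ref{lem:connection}. We have to show $\kappa=0$, and we assume
  the contrary.

  Since $\kappa$ vanishes on $C$ and $\kj_S=\kj_C\cdot\kj_Y$, the
  multiplication by $\kappa$ is an injective map
  \[
    \kj_Y(L)\longrightarrow\kj_S(K_\Sigma+2\Delta+L)=\kj_S(K_\Sigma+N).
  \]
  Let $G_0\subseteq\Omega^1_\Sigma$ be the preimage of its image in
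  \eqref{eq:koszul}. It is an extension of $\kj_Y(L)$ by
  $\ko_\Sigma(-N)$. The double dual $G$ of $G_0$ is locally free, it is
  still contained in $\Omega^1_\Sigma$, and it agrees with $G_0$ outside
  of a finite set. The map $G_0\rightarrow\ko_\Sigma(L)$ extends to
  $G$. The image of the extension contains $\kj_Y(L)$, and its kernel
  is reflexive and therefore equal to $\ko_\Sigma(-N)$. We get an exact
  sequence
  \[
    0\rightarrow\ko_\Sigma(-N)\rightarrow G\rightarrow\kj_{Y_0}(L)
    \rightarrow0
    \qquad\text{with}\qquad Y_0\subseteq Y.
  \]
  The divisor $M=N+L=2\cdot(N-\Delta)$ is positive, and we have
  $M^2>N^2>4\deg(Y_0)$. Lemma~\ref{lem:reider} gives an effective
  divisor $\Gamma\supseteq Y_0$ such that
  \[
    L'=M-2\Gamma=2\cdot(L+\Delta-\Gamma)
  \]
  is positive and
  \begin{equation}\label{eq:sub}
    \ko_\Sigma(L-\Gamma)\subseteq G\subseteq\Omega^1_\Sigma.
  \end{equation}
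  We claim that $L-\Gamma$ is positive. Recall that $\Gamma$, $\Delta$,
  $L$ and $L'$ are nef.

  Since $Y_0\subseteq Y\cap\Gamma$, Lemma~\ref{lem:reider}~(c) and
  Lemma~\ref{lem:connection}~(d) yield
  \[
    \Gamma.(M-\Gamma)\leq\deg(Y_0)<\tfrac12\,\Gamma.M+\tfrac14L^2,
  \]
  that is
  \begin{equation}\label{eq:1}
    0\leq\Gamma.L'<\tfrac12L^2.
  \end{equation}
  Lemma~\ref{lem:reider}~(c) and \eqref{eq:main} also give
  \begin{equation}\label{eq:2}
    (L')^2\geq M^2-4\deg(Y_0)>M^2-N^2=3L^2+4\Delta.L\geq3L^2.
  \end{equation}
  By \eqref{eq:1}, \eqref{eq:2} and the Hodge Index Theorem
  \[
    \Gamma^2\leq\frac{(\Gamma.L')^2}{(L')^2}<\tfrac1{12}L^2.
  \]
  Moreover, \eqref{eq:1} implies
  \[
    2\,\Gamma.L=\Gamma.L'-2\,\Gamma.\Delta+2\,\Gamma^2
    <\tfrac12L^2+2\,\Gamma^2.
  \]
  Combining the last two inequalities we find
  \[
    (L-\Gamma)^2>\tfrac12L^2-\Gamma^2>0
    \qquad\text{and}\qquad
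    (L-\Gamma).L>\tfrac34L^2-\Gamma^2>0.
  \]
  Thus $L-\Gamma$ is positive and hence big, which by \eqref{eq:sub}
  contradicts (B2).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:p2} and \ref{cor:affine}]
  For a foliation of degree $d$ of $\PP^2$ the right hand side of
  \eqref{eq:main2} is $\frac34(d+2)^2-3(d+2)+3=\frac34d^2$.
  Theorem~\ref{thm:main} therefore applies, and for $a=\deg(\Delta)$ it
  gives $2a<d+2$ and \eqref{eq:p2}. If $a$ were zero, the $\eta_i$
  would define a holomorphic connection on $\ko_{\PP^2}(d+2)$, whose
  first Chern class is non-zero. Hence $a\geq1$.

  By Subsection~\ref{subsec:integrable} the scheme $Y$ is supported on
  $\Delta$. The singular points are the common zeros of the three
  homogeneous coefficients of $\omega$, which have degree $d+1$, and a
  general linear combination of these has no common component with
  $\Delta$. Thus $\Delta$ contains at most $a\cdot(d+1)$ singular
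  points. If they are non-degenerate, this bounds
  $\deg(Y)=d^2+d+1-c(\kf)$.

  A vector field as in Corollary~\ref{cor:affine} defines a foliation
  $\kf$ of degree at most $d$, and $c(\kf)>\frac34d^2$ by
  Lemma~\ref{lem:focal}. The assertion follows from
  Corollary~\ref{cor:p2} and Subsection~\ref{subsec:integrable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
  We pull back the Riccati equation $u'=u^2+x$, that is the form
  $\omega_0=du-(u^2+x)\,dx$. Set $\alpha=\lfloor d/2\rfloor$ and
  $\beta=\lfloor(d-1)/2\rfloor\geq1$, let $A,B\in\C[x,y]$ be general
  polynomials of degrees $\alpha$ and $\beta$, and let $\pi$ be the
  dominant rational map $(x,y)\mapsto(x,A/B)$. Then
  \[
    \omega=B^2\cdot\pi^*\omega_0=B\,dA-A\,dB-(A^2+xB^2)\,dx
    =P\,dy-Q\,dx,
  \]
  where
  \[
    P=A_yB-AB_y
    \qquad\text{and}\qquad
    Q=A^2+xB^2-A_xB+AB_x.
  \]

  We first count the common zeros of $P$ and $Q$. Let $\bar A$ and
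  $\bar B$ be the leading forms of $A$ and $B$. They are coprime,
  square free and not divisible by $x$, so that by Euler's formula
  $\bar A$ is coprime to $\bar A_y$ and $\bar B$ is coprime to
  $\bar B_y$. Hence $P$ has degree $\alpha+\beta-1=d-2$, and its
  leading form $\bar A_y\bar B-\bar A\bar B_y$ is coprime to
  $\bar A\bar B$.

  If $d$ is even, $Q$ has degree $d$ and leading form $\bar A^2$. The
  curves $\{P=0\}$ and $\{Q=0\}$ then do not meet at infinity, and they
  meet in $d\cdot(d-2)$ points of $\C^2$, counted with multiplicity.

  If $d$ is odd, then $\alpha=\beta$, and $Q$ has degree $d$ and
  leading form $x\bar B^2$. The only possible intersection point at
  infinity is $(x:y:z)=(0:1:0)$. Write the homogenisations of $A$ and
  $B$ as $ay^\alpha+A_1y^{\alpha-1}+\ldots$ and
  $by^\alpha+B_1y^{\alpha-1}+\ldots$ with linear forms $A_1,B_1$ in
  $x,z$. In the chart $y=1$ both curves pass through the origin, with
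  linear parts $aB_1-bA_1$ and $a^2z+b^2x$. For general $A$ and $B$
  these are independent. This leaves $d\cdot(d-2)-1$ points in $\C^2$.

  In both cases $P$ and $Q$ are coprime, and since
  $\deg(P)<\deg(Q)=d$, the vector field and the foliation of $\PP^2$
  have degree $d$.

  On the curve $\{B=0\}$ we have $P=-AB_y$ and $Q=A\cdot(A+B_x)$. For
  general $A$ the polynomial $A+B_x$ does not vanish at the finitely
  many points with $B=B_y=0$. The singular points on $\{B=0\}$ are thus
  the $\alpha\beta$ transversal intersection points with $\{A=0\}$.
  There $A$ and $B$ are local coordinates, and the linear part of
  $\omega$ is $B\,dA-A\,dB$. These points are non-degenerate, and they
  are not centres.

  On $U=\{B\neq0\}$ the singular points are the solutions of
  \[
    u_y=0,\qquad u_x-u^2-x=0,\qquad\text{where }u=A/B.
  \]
  Fix $B$. Since $\alpha\geq1$, the $1$-jet of $u$ at a given point of
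  $U$ takes all values when $A$ varies. The two left hand sides
  therefore define a submersion from the space of pairs $(A,p)$ with
  $p\in U$ to $\C^2$. Its zero set is smooth, and generic smoothness of
  the projection to $A$ shows that for general $A$ all singular points
  in $U$ are non-degenerate. The form $\omega_0$ has no zeros, so it is
  locally a unit times an exact form, and the same holds for $\omega$
  on $U$. Hence all singular points in $U$ are centres. Their number is
  \[
    d\cdot(d-2)-\tfrac14\,d\cdot(d-2)
    \qquad\text{respectively}\qquad
    d\cdot(d-2)-1-\tfrac14\,(d-1)^2,
  \]
  as claimed.

  Suppose finally that there is a Liouvillian first integral. By
  Singer's theorem there is a closed rational form $\eta$ with
  $d\omega=\eta\wedge\omega$, and $\eta'=\eta-2\,dB/B$ is closed and
  satisfies $\pi^*d\omega_0=\eta'\wedge\pi^*\omega_0$. The trace of
  rational forms for the finite field extension
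  $\C(x,u)\subseteq\C(x,y)$ commutes with $d$. Dividing the trace of
  $\eta'$ by the degree of the extension we get a closed rational form
  $\eta''$ in $x$ and $u$ with $d\omega_0=\eta''\wedge\omega_0$. Its
  poles in $\C^2$ are algebraic curves which are invariant under
  $v=\partial_x+(u^2+x)\partial_u$. The lines $\{x=\text{const}\}$ are
  not invariant. Moreover, $u'=u^2+x$ has no solution which is
  algebraic over $\C(x)$, since the Airy equation $w''+xw=0$ has
  differential Galois group $\mathrm{SL}_2(\C)$ (cf.~\cite{Kap57}
  Chapter~VI). There is thus no invariant algebraic curve, and
  $\eta''=d\varphi$ for a polynomial $\varphi\in\C[x,u]$. The equation
  $d\omega_0=d\varphi\wedge\omega_0$ says $v(\varphi)=2u$. But if
  $\varphi$ has degree $k\geq1$ in $u$, then $v(\varphi)$ has degree
  $k+1\geq2$ in $u$, and if $\varphi$ does not depend on $u$, then
  neither does $v(\varphi)$. This contradiction finishes the proof.
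\end{proof}

\end{document}
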